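# Self-Bound Atomic/Molecular Liquids from the Many-Body Hamiltonian in Two and Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that pair conversion at a narrow Feshbach resonance binds a Bose gas into a dilute liquid. We prove this from the two-channel Hamiltonian, for finite-range repulsions of any strength, hard spheres included. For weak conversion we locate the onset of binding exactly and obtain the leading equation of state in the thermodynamic limit. We also show that low-energy states adopt a definite local density and molecular fraction. In two dimensions the liquid is universal: measured in the natural binary-collision units, its properties are independent of all three background scattering lengths.

---

A magnetic field near a Feshbach resonance controls both how condensed atoms scatter and how readily they pair into molecules. Collective conversion between the two species has been observed at a narrow resonance in cesium [1]. Tommasini, Timmermans, Hussein and Kerman [2] predicted that this conversion can bind the gas into a liquid that selects its own density (see also [3]). They minimized a classical energy of two condensate fields and displayed the effect for one choice of couplings. Later work mapped the mean-field phases [4] and added Gaussian fluctuations [5]. Wang, Preis and Son [6] found the detuning window of the three-dimensional liquid and described finite droplets. All of these treatments assume a condensate from the outset. The rigorous results for dilute gases [7] and mixtures [8] concern repulsive, separately conserved species, which do not bind.

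In this letter we derive the liquid without assuming condensation or weak potentials. To our knowledge this is the first proof that the hybrid equation of state is asymptotically exact in the thermodynamic limit. The proof also applies in the plane, where it gives a liquid with no adjustable coupling ratios. A separate, non-asymptotic result identifies the detuning at which binding begins.

We work in dimension $d=2$ or $3$, set $\hbar^2/2m=1$, and use the range of the interactions as the unit of length. The Hamiltonian is

$$
H=H_0+\epsilon N_m-\alpha\int d\mathbf X\,d\mathbf r\,\chi(r)\left[\hat\psi_m^\dagger(\mathbf X)\,\hat\psi_a(\mathbf X+\tfrac{\mathbf r}{2})\,\hat\psi_a(\mathbf X-\tfrac{\mathbf r}{2})+{\rm h.c.}\right].\tag{1}
$$

Here $H_0$ contains $-\nabla^2$ for each atom, $-\nabla^2/2$ for each molecule, and the atom-atom, atom-molecule and molecule-molecule potentials $V_1,V_2,V_3$. Each $V_i$ is radial, nonnegative, zero for $r\ge1$, and at least $v_0>0$ for $r<r_c<1$. It is bounded apart from an optional hard core of radius less than 1. The form factor $\chi$ is real, radial, bounded and zero for $r\geq1$. These functions stay fixed while $\alpha$ and $\epsilon$ vary. The total atom number $N=N_a+2N_m$ is conserved.

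Let $E(N)$ be the ground-state energy in free space. Let $e(n)$ be the ground-state energy per volume at density $n$, in the thermodynamic limit with hard walls. We use three standard consequences of placing independent systems side by side [9]:

- $E(N)/N$ converges to $\inf_N E(N)/N$, which is at most $e(n)/n$.
- $e(n)$ exists and is convex at low density.
- Any state in a box of side $L$, with or without definite $N$, gives $e\big(\langle N\rangle/(L+2)^d\big)\le\langle H\rangle/(L+2)^d$.

The binary collisions are governed by the relative-motion energies

$$
\mathcal E^{(1)}_R(v)=\int_{r<R}\!\left(|\nabla v|^2+\tfrac12V_1|v|^2\right),\quad
\mathcal E^{(2)}_R(v)=\int_{r<R}\!\left(\tfrac32|\nabla v|^2+V_2|v|^2\right),\quad
\mathcal E^{(3)}_R(v)=\tfrac12\int_{r<R}\!\left(|\nabla v|^2+V_3|v|^2\right).\tag{2}
$$

For $r\ge1$, their regular zero-energy solutions $f_i$ equal $1-a_i/r$ if $d=3$ and $\ln(r/a_i)$ if $d=2$. Along each ray, $f_i$ minimizes the energy at a given end value. For $R\geq 1$ this gives Dyson's inequality [7],

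$$
\mathcal E_R^{(i)}(v)\ge g_i(R)\,\overline{|v|^2}\Big|_{r=R},\qquad
g_i(R)=\begin{cases}4\pi c_ia_i/(1-a_i/R),&d=3,\\ 2\pi c_i/\ln(R/a_i),&d=2.\end{cases}\tag{3}
$$

The bar is the angular mean, $(c_1,c_2,c_3)=(1,\frac32,\frac12)$, and equality holds for $v=f_i$.

Conversion surrounds a molecule with a cloud of atom pairs. Let $h$ minimize $\mathcal E_1^{(1)}(v)-2\int\chi v$ on the unit ball. It is radial and bounded, and we continue it by the constant $h(1)$ for $r>1$. Define

$$
\gamma=\alpha h(1),\qquad \nu=\epsilon-\alpha^2\mathcal E_1^{(1)}(h).\tag{4}
$$

Testing the equation for $h$ against $f_1$ shows that $h(1)$ is the overlap $\int\chi f_1$ divided by $4\pi a_1$ ($d=3$) or by $2\pi$ ($d=2$). We assume that this overlap is nonzero, and choose the sign of $\hat\psi_m$ so that $\gamma>0$. For a pair amplitude $u(\mathbf r)$, a molecular amplitude $w$ and $R\geq1$, the same equation completes the square:

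$$
\mathcal E_R^{(1)}(u)-2\alpha\,{\rm Re}\,\bar w\!\int\!\chi u+\epsilon|w|^2=\mathcal E_R^{(1)}(u-\alpha wh)+\nu|w|^2 .\tag{5}
$$

The resonance is narrow when $\gamma\ll1$. With $Y=\ln(1/\gamma)$, put

$$
(G,p,q)=\begin{cases}\left(4\pi a_1,\ 3a_2/2a_1,\ a_3/2a_1\right),&d=3,\\[2pt] \left(2\pi/Y,\ 3/2,\ 1/2\right),&d=2,\end{cases}
\qquad e_0=G\gamma^2,\qquad \nu=(D-1)e_0 .\tag{6}
$$

We call $D$ the scaled detuning. In three dimensions, (3) and (5) give the full atomic scattering length $a_1(1-1/D)$. The resonance is thus at $D=0$, and the scattering length vanishes at $\nu=0$.

For partial densities $n_a=\gamma^2x^2$ and $n_m=\gamma^2y^2$, with $x,y\geq0$, consider the energy density $G\gamma^4U$, where

$$
U(x,y)=x^4-2x^2y+Dy^2+p\,x^2y^2+q\,y^4 .\tag{7}
$$

In three dimensions this is the energy of Ref. [2], with the detuning measured from the shifted resonance. The example treated there has $p=q=4$. Write $\rho=x^2+2y^2$. Let $W(\rho)$ be the minimum of $U$ at fixed $\rho$, let $W^c$ be its convex envelope, and let $\mu_*=\inf U/\rho$. We prove three statements, of which the first two are as follows.

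**(A)** *There is a $\gamma_0>0$, depending only on the $V_i$ and $\chi$, such that the following holds for $0<\gamma<\gamma_0$. If $\nu\ge0$, then $H\ge0$ for every $N$. If $\nu<0$, then $\lim_{N\to\infty}E(N)/N<0$.*

**(B)** *For every fixed real $D$ and every $\rho>0$,*

$$
\lim_{\gamma\to0}\frac{e(\gamma^2\rho)}{G\gamma^4}=W^c(\rho),\qquad
\lim_{\gamma\to0}\ \lim_{N\to\infty}\frac{E(N)}{Ne_0}=\mu_* .\tag{8}
$$

To see when (8) describes a liquid, set $t=y^2/x^2$ and $P(t)=1+pt+qt^2$. At fixed $t$, the ratio $U/\rho$ is smallest at $x=\sqrt t/P$, where it equals

$$\mu(t)=\frac{t\,(D-1/P)}{1+2t}.$$

As $\rho\to0$, the lowest limiting value of $U/\rho$ is $\min(0,D/2)$, the energy of a gas of atoms or of molecules. Comparing with $\mu(t)$, and using $\max_t t/P=1/(p+2\sqrt q)$, we find that $\mu_*$ lies strictly below this value precisely when

$$
-\frac{2}{p+2\sqrt q}<D<1 .\tag{9}
$$

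For $d=3$ this is the window found within mean-field theory in Ref. [6].

Inside the window, the nonnegative cubic

$$(1+2t)\,P\,[\mu(t)-\mu_*]=(D-2\mu_*)\,tP-\mu_*P-t$$

is strictly convex for $t\geq0$, because $D-2\mu_*$ and $-\mu_*$ are positive. The minimizer is therefore unique and is a double zero of the cubic. This parametrizes the liquid by $0<t<q^{-1/2}$:

$$
D=\frac{P-t(1+2t)P'}{P^2},\qquad \mu_*=-\frac{t^2P'}{P^2},\qquad n_a^*=\frac{\gamma^2t}{P^2},\qquad n_m^*=\frac{\gamma^2t^2}{P^2}.\tag{10}
$$

Up to the density $n^*=n_a^*+2n_m^*$ we have $W^c(\rho)=\mu_*\rho$. At this order, then, any lower mean density is realized as liquid plus vacuum. The third statement makes this local. Tile space with cubes of side $\ell$, where $\gamma^2\ell^d=s$, so that a cube of liquid holds of order $s$ atoms.

**(C)** *Fix $D$ in the window (9) and $\tau>0$. There is a $\delta>0$ such that the following holds for every sufficiently large $s$, and then for all sufficiently small $\gamma$. Take any $N$ and any $N$-atom state with $\langle H\rangle\le(\mu_*+\delta)e_0N$. On average, all but $\tau N$ atoms lie in cubes whose atomic and molecular densities are within $\tau\gamma^2$ of $n_a^*$ and $n_m^*$. All but $\tau N$ atoms occupy the constant atomic or molecular orbital of their cube.*

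A molecule counts as two atoms here. By (B), statement (C) applies to the lowest states of large free clusters, and to ground states in large boxes at mean density $\gamma^2\rho\le n^*$.

In two dimensions $p$ and $q$ are pure numbers. The logarithmic couplings [10] all have the same leading logarithm, so only the reduced masses distinguish them. The liquid then exists for $8\sqrt2-12<D<1$, with $P=(1+t)(2+t)/2$, whatever the potentials are. At $D=0$, Eq. (10) becomes $4t^3+7t^2=2$, so that $t\approx0.474$ and

$$
n^*\approx0.278\,\gamma^2,\qquad \frac{2n_m^*}{n^*}\approx0.487,\qquad \mu_*e_0\approx-0.133\,\frac{2\pi\gamma^2}{\ln(1/\gamma)} .\tag{11}
$$

To our knowledge this planar liquid is new. It differs from the planar droplets of Ref. [11], which rely on the running of an attractive coupling or on quantum fluctuations.

We turn to the proofs and begin with the lower bounds. We follow the box method of Lieb and Yngvason [7], with one essential change. In two dimensions the shift $\epsilon-\nu$ exceeds the binding energy by a factor of order $Y$. It must therefore be removed inside the many-body energy before any approximation is made. Below, $c$ and $C$ are positive constants independent of $\gamma$, of the particle number and of the volume.

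Regard a state $\Psi$ as a function of the configuration $\omega$ of atoms and molecules. The measure $d\omega$ is Lebesgue measure divided by $N_a!N_m!$. Let $u(\mathbf X,\mathbf r,\omega)$ be the value of $\Psi$ on $\omega$ with two atoms added at $\mathbf X\pm\mathbf r/2$. Let $w(\mathbf X,\omega)$ be its value with one molecule added at $\mathbf X$. The conversion energy is then $-2\alpha\,{\rm Re}\int d\omega\,d\mathbf X\,\bar w\int d\mathbf r\,\chi u$.

Let $Q$ be all of space or a cube of side at least 24. Let $Q^\circ$ consist of its points farther than 7 from the boundary. Define $H^Q$ as the energy form for particles in $Q$ with Neumann conditions, keeping conversion only for $\mathbf X\in Q^\circ$. For such $\mathbf X$, call $(\mathbf X,\omega)$ *isolated* if no particle of $\omega$ lies within distance 3 of $\mathbf X$, and *crowded* otherwise. An isolated pair consists of two atoms at distance less than 1 whose midpoint is isolated from the other particles.

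Isolated pairs are disjoint. Let $\mathcal R\geq0$ be what remains of $\langle H_0\rangle$ after their kinetic energy and mutual potential are removed, configuration by configuration. Dropping their center-of-mass kinetic energy gives $\langle H_0\rangle\ge\mathcal R+\int_{\rm iso}\mathcal E_1^{(1)}(u)$. Our first claim is

$$
\int_{\rm cr}d\omega\,d\mathbf X\left(|w|^2+\int_{r<1}d\mathbf r\,|u|^2\right)\le C\,\mathcal R .\tag{12}
$$

For the term in $w$, fix $\omega$. Among its particles within distance 3 of $Q^\circ$, choose a maximal set with mutual distances at least 1. The balls of radius 4 about them lie in $Q$, cover the crowded $\mathbf X$, and have bounded overlap. On each ball, Poincaré's inequality and $V_i\ge v_0$ near the center give $\int|w|^2\le C\int(|\nabla w|^2+V_i|w|^2)$, with $i=2$ or $3$. These energies all belong to $\mathcal R$.

For the term in $u$, tile space with cells of diameter less than $r_c$. Let $M$ be twice the largest number of cells that a ball of radius 3 can meet. There are two cases.

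- *At most $M$ particles of $\omega$ lie within distance 3 of $\mathbf X$.* Use $\int_{r<1}|u|^2\le C\mathcal E^{(1)}_1(u)$. An atom belongs to at most $M+1$ such pairs, and then to no isolated pair. The total is therefore at most $C\mathcal R$.
- *More than $M$ particles do.* Assign the pair to a most populated cell meeting the ball. That cell holds $j\ge3$ particles, and at most $Cj^2$ pairs are assigned to it. None of its particles belongs to an isolated pair, so their repulsion, which is at least $v_0j(j-1)/2$, is part of $\mathcal R$.

This proves (12).

By (12) and the Schwarz inequality, the crowded part of the conversion energy is at most $C\gamma\mathcal R$ in modulus. On the isolated part we apply (5). Writing $H_*^Q=H^Q-\nu N_m$ and discarding the unused positive part of $(\epsilon-\nu)N_m$, we obtain

$$
\langle H_*^Q\rangle\ge\mathcal S+(1-C\gamma)\mathcal R,\qquad
\mathcal S=\int_{\rm iso}d\omega\,d\mathbf X\ \mathcal E_1^{(1)}(u-\alpha wh).\tag{13}
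$$

The constant does not involve $\epsilon$. Thus $H\ge\nu N_m$ for small $\gamma$, which is the first half of (A).

Now fix $D$, so that $|\epsilon|\le C\gamma^2$. Adding the isolated pairs to (12) gives $\int d\omega\int_{Q^\circ}d\mathbf X\int_{r<1}|u|^2\le C\langle H_0\rangle$. If $N_m(S)$ counts the molecules in a set $S\subset Q^\circ$, it follows that

$$
|\text{conversion energy from }\mathbf X\in S|\le C\gamma\,\langle N_m(S)\rangle^{1/2}\langle H_0\rangle^{1/2},\qquad H_0\le2H^Q+C\gamma^2N .\tag{14}
$$

The second inequality follows from the first with $S=Q^\circ$, and it holds for $H_*^Q$ as well.

Next, cut $Q$ into cubes $Q_j$ of side $L$, with $24\le L\le\ell$. The repulsion between different cubes may be dropped. The only other terms lost are conversions in the layer $S$ within distance 7 of the walls. The one-dimensional bound $\sup|v|^2\le2\int_0^L(|v|^2/L+L|v'|^2)$ gives

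$$N_m(S)\le C(N/L+LH_0)\le CL^{d-1}(H_0+L^{-d}N).$$

Using (14) and $\gamma^2\le sL^{-d}$, we find

$$
(1+\eta_L)H^Q+C_s\,\eta_LL^{-d}N\ \ge\ \sum_jH^{Q_j},\qquad \eta_L=C\gamma L^{(d-1)/2},\tag{15}
$$

and likewise for $H_*$. Each term of the sum conserves the atom number in its own cube.

Set $G_L=4\pi a_1$ for $d=3$, $G_L=2\pi/\ln L$ for $d=2$, and $\kappa_L=G_LL^{-d}$. At fixed $s$ we have $\eta_L\ln L\le C\sqrt s\,\ell^{-1/2}\ln\ell\to0$ as $\gamma\to0$. Hence $\eta_LL^{-d}=o(\kappa_L)$, uniformly for $L\le\ell$. Note also that $s\kappa_\ell/e_0\to1$.

We now treat a fixed atom number $k$ in one cube. Let $L\to\infty$ with $\gamma^2L^d\to\sigma<\infty$, and take normalized states with $\langle H_*^Q\rangle\le C\kappa_L$. Rescale them to the unit cube. By (14), their squared gradient norms are at most $CL^{2-d}$, and so are bounded. By (13), the part outside the set where two atoms are within $1/L$ of each other is at most $CL^2\kappa_L$. This bound tends to zero, and so does the measure of that set.

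Every weak $H^1$ limit therefore has zero gradient. By Rellich's theorem, a subsequence converges in norm to a state $\Phi$ of the constant atomic and molecular modes, whose annihilation operators we call $\hat a$ and $\hat b$. We claim that along this subsequence

$$
\liminf\frac{\langle H_*^Q\rangle}{\kappa_L}\ge\langle\Phi|\mathfrak h_\sigma|\Phi\rangle,\qquad
\mathfrak h_\sigma=(\hat a^2-\sqrt\sigma\,\hat b)^\dagger(\hat a^2-\sqrt\sigma\,\hat b)+p\,\hat a^\dagger\hat a\,\hat b^\dagger\hat b+q\,\hat b^{\dagger2}\hat b^2 .\tag{16}
$$

To prove it, fix a small $\theta>0$ and let $R=\theta L$. Consider the pairs, of any species, with $r<R$ and with center of mass farther than $3R$ from the walls and from all other particles. These pairs are disjoint. Thus $\mathcal S+\mathcal R$ bounds from above the integral of their energies (2). For two atoms this energy is $\mathcal E_R^{(1)}(u-\alpha wh)$: the region $r<1$ comes from $\mathcal S$, and the rest comes from $\mathcal R$ because $h$ is constant there.

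Averaging (3) over radii bounds each energy below by $g_i(R)$ times the mean squared amplitude on the shell $R/2<r<R$. For two atoms, the amplitude on the shell is $u-\gamma w$. After rescaling, the shell has fixed size, the integral acquires a factor $L^{-d}$, and $\gamma$ becomes $\gamma L^{d/2}$. Norm convergence then lets us replace the three amplitudes by $(\hat a^2-\sqrt\sigma\,\hat b)\Phi$, $\hat a\hat b\Phi$ and $\hat b^2\Phi$. Since $g_i(R)/G_L\to1,p,q$ respectively, letting $\theta\to0$ proves (16).

Heavily occupied cubes need a bound that is uniform in $k$. We obtain it by repeated subdivision, in the spirit of Ref. [12]. Put $\varphi(k)=(k-2)_+^{3/2}$. For fixed $s$, small $\gamma$ and every side $L=2^{-j}\ell\ge24$, we claim that

$$
H_*^Q\ge c_s\,\kappa_L\,\varphi(k)\quad\text{in the sector of }k\text{ atoms}.\tag{17}
$$

For $k\le2$ this follows from (13).

For bounded $L$ and $k\ge3$, there are at least two particles and $H_0\ge ck^2$. For large $k$ this follows by counting pairs in cells of diameter less than $r_c$. For bounded $k$ it follows from the strict positivity of the Neumann ground-state energy. Then (14) gives (17), and in particular starts an induction at $24\le L<48$.

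For $3\le k\le100$, failure of (17) would give a sequence with $\gamma\to0$, $L\to\infty$ and $\langle H_*^Q\rangle/\kappa_L\to0$. By (16), $\mathfrak h_\sigma\Phi=0$ for some $\sigma\le s$. But for $k\geq3$, the conditions $\hat a\hat b\Phi=\hat b^2\Phi=0$ exclude molecules, and then $\hat a^2\Phi\ne0$. This is a contradiction, and these cases fix $c_s$.

For $k>100$, assume (17) at side $L$ and cut a cube of side $2L$ into $2^d$ pieces. By (15), the convexity of $\varphi$ and $\kappa_L\ge2^d\kappa_{2L}$,

$$(1+\eta_L)H_*^Q\ge c_s\kappa_{2L}\,4^d\varphi(k/2^d)-o(\kappa_{2L})\,k .$$

Here $4^d\varphi(k/2^d)\ge2(k-16)^{3/2}\ge\frac32\varphi(k)$, and $\varphi(k)\ge k$. For small $\gamma$ the induction therefore closes with the same $c_s$.

It remains to compare (16) with $U$. In the basis of occupation numbers $(j_a,j_m)$, the matrix elements of $\hat b^\dagger\hat a^2+{\rm h.c.}$ in one row sum to

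$$\sqrt{j_a(j_a-1)(j_m+1)}+\sqrt{(j_a+1)(j_a+2)j_m}\ \le\ 2j_a\sqrt{j_m}+k .$$

A symmetric matrix is bounded below by its diagonal minus its absolute off-diagonal row sums. Writing $U_Q=U\big(\sqrt{N_a^Q/s},\sqrt{N_m^Q/s}\big)$, we obtain

$$
\mathfrak h_s+(D-1)s\,\hat b^\dagger\hat b\ \ge\ s^2U_Q-(\sqrt s+1+q)\,k .\tag{18}
$$

Let $N_+^Q\le N^Q$ count the atoms outside the two constant modes of $Q$. For each fixed $k$, at side $\ell$,

$$H^Q/\kappa_\ell\ge s^2U_Q+sN_+^Q-(\sqrt s+1+q)k-o(1).$$

Indeed, a sequence of states violating this would have energy $O(\kappa_\ell)$. A subsequence would converge to a two-mode state, on which $N_+^Q=0$, in contradiction with (16) and (18).

Given $A\ge0$, Eq. (17) and $|\nu|N_m\le Ce_0k$ give $H^Q\ge(A+1)e_0k$ for all $k$ above a threshold that depends on $s$ and $A$ but not on $\gamma$. Only finitely many $k$ remain, and they were just treated. Applying (15) to all of space, we arrive at the central inequality

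$$
H\ \ge\ e_0\sum_Q\Big[\min\{sU_Q,\,AN^Q\}+N_+^Q\Big]-Cs^{-1/2}e_0N .\tag{19}
$$

It holds for all $N$, for any $s\ge1$ and $A\geq0$, once $\gamma$ is small enough. The constant $C$ is independent of $s$ and $A$. The factor $1+\eta_\ell$ from (15) has been absorbed in the last term, since the sum is bounded in modulus by a constant times $N$.

The lower bounds in (B) follow at once. With $A=0$, the inequality $sU_Q\ge\mu_*N^Q$ gives $E(N)\ge(\mu_*-Cs^{-1/2})e_0N$. For $e(n)$, take a supporting line $\mu\rho'-\Pi$ of $W^c$ at $\rho$. It has $\Pi\ge0$ because $W^c(0)=0$. With $A=\max(\mu,0)$, every cube that meets the container contributes at least $e_0(\mu N^Q-\Pi s)$. Hence

$$e(\gamma^2\rho)\ge G\gamma^4\left(W^c(\rho)-Cs^{-1/2}\rho\right).$$

In both bounds we let $\gamma\to0$ and then $s\to\infty$.

Statement (C) also follows from (19) with $A=0$. In the window, $U/\rho$ has a unique minimizer. It stays strictly above $\mu_*$ as $\rho\to0$, and it diverges as $\rho\to\infty$. Thus $\min\{U/\rho,0\}\ge\mu_*+c_\tau$, with $c_\tau>0$, whenever a partial density misses its value (10) by more than $\tau\gamma^2$. If $N_{\rm bad}$ counts the atoms in such cubes, then

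$$c_\tau\langle N_{\rm bad}\rangle+\sum_Q\langle N_+^Q\rangle\le(\delta+Cs^{-1/2})N .$$

Choosing $\delta$ small and $s$ large proves (C).

For the upper bounds we use a correlated state of Jastrow type [13]. Choose amplitudes $\phi_a>0$ and $\phi_m\ge0$, and a radius $R\ge2$. Put $n=\phi_a^2+2\phi_m^2$ and $\vartheta=\gamma\phi_m/\phi_a^2$. Constants may now depend on $\vartheta$. For $r<R$ define

$$
F_1=(1-\vartheta)\frac{f_1}{f_1(R)}+\vartheta\frac{h}{h(1)},\qquad F_2=\frac{f_2}{f_2(R)},\qquad F_3=\frac{f_3}{f_3(R)},\tag{20}
$$

and set $F_i=1$ for $r\ge R$. Let $J_2$ be the product of these factors over all pairs. It vanishes on the hard cores.

Since $F_1$ can exceed 1, the factor $J_2$ alone would favor dense clumps. To each triple of particles we therefore attach a factor that depends on the median of its three distances. It is 0 below $R$, 1 above $2R$, and linear in between. Let $J_3$ be the product of these factors, and let $J=J_2J_3$. The trial state is $J(\omega)$ times $\phi_a\zeta$ for each atom and $\phi_m\zeta$ for each molecule. Here $0\le\zeta\le1$ is a smooth cutoff that vanishes on the walls of a box of side $L$ and equals 1 beyond unit distance from them.

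Where $J_3\neq0$, every particle has at most one neighbor within distance $R$. This has three consequences:

- A ball of radius $4R$ holds at most $C$ particles.
- Adding up to three particles multiplies $|J|$ by at most $C$. The state is therefore normalizable, and its density is everywhere at most $Cn$.
- If no particle lies within $3R$ of $\mathbf X$, adding one particle at $\mathbf X$ leaves $J$ unchanged. Adding two atoms at $\mathbf X\pm\mathbf r/2$, with $r<1$, multiplies it by $F_1(r)$.

The condition in the last item fails with probability at most $CnR^d$. Away from the walls, the partial densities are thus $\phi_a^2[1+O(nR^d)]$ and $\phi_m^2[1+O(nR^d)]$. The conversion energy per volume is $-2\alpha\phi_m\phi_a^2\left[\int\chi F_1+O(nR^d)\right]$.

For the kinetic energy, use

$$|\nabla J|^2\le(1+\eta)J_3^2|\nabla J_2|^2+(1+\eta^{-1})J_2^2|\nabla J_3|^2,\qquad 0<\eta<1 .$$

Gradients of $\zeta$ are grouped with the second term and contribute $O(L^{d-1}/\eta)$.

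The first term, together with the potentials, is a sum over disjoint pairs closer than $R$. Each summand is at most $1+\eta$ times the two-body energy integrand, times the value of $J^2$ with that pair removed. Integrating over the pair gives, per volume, at most

$$(1+\eta)\left[\phi_a^4\,\mathcal E_R^{(1)}(F_1)+g_2\phi_a^2\phi_m^2+g_3\phi_m^4\right].$$

The second term involves only triples of diameter at most $4R$, and each particle belongs to a bounded number of them. Each contributes at most $C\eta^{-1}R^{-2}$ times the value of $J^2$ with that triple removed. The total per volume is at most $Cn^3R^{2d-2}/\eta$.

Finally, apply (5) with $u=\phi_a^2F_1$ and $w=\phi_m$. Then $u-\alpha wh=(\phi_a^2-\gamma\phi_m)f_1/f_1(R)$, and we obtain

$$
\begin{aligned}
\limsup_{L\to\infty}\frac{\langle H\rangle}{L^d}\le{}&g_1(\phi_a^2-\gamma\phi_m)^2+\nu\phi_m^2+g_2\phi_a^2\phi_m^2+g_3\phi_m^4\\
&+C\left[\eta n^2+\eta^{-1}n^3R^{2d-2}+\left(|\alpha|\phi_m\phi_a^2+|\epsilon|\phi_m^2\right)nR^d\right].
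\end{aligned}\tag{21}
$$

To finish (A), fix $\gamma$ and $\nu<0$. Take $R=2$, $\phi_m=\phi_a^2/\gamma$ and $\eta=\phi_a$. The right side of (21) is then $\nu\phi_a^4/\gamma^2+O(\phi_a^5)$, which is negative for small $\phi_a$. Some $E(N)$ is therefore negative, and so is $\lim E(N)/N$.

To finish (B), take $\phi_a=\gamma x$, $\phi_m=\gamma y$, $R^{d-1}=1/(\gamma Y^2)$ and $\eta=Y^{-2}$. Then $g_i/G\to1,p,q$ respectively, and $nR^d=O(Y^{-4})$. The errors in (21) are $O(\gamma^4Y^{-2})=o(G\gamma^4)$. Thus $e\le G\gamma^4[U(x,y)+o(1)]$ at a density $\gamma^2[\rho+o(1)]$.

The functions $e(\gamma^2\rho)/G\gamma^4$ are convex and locally bounded, uniformly in $\gamma$. They are therefore uniformly Lipschitz on compact subsets of $\rho>0$. Their upper limit is convex and is at most $W$, the case $x=0$ following by continuity. Hence it is at most $W^c$. Since $\lim E(N)/N\le e(n)/n$ for each $n$, both limits in (8) are proved.

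These results have definite limits. Statements (B) and (C) hold to leading order, and the compactness argument gives no rate of convergence. In particular, we have not shown that $e(n)$ has an exactly linear segment at fixed $\gamma$. Statement (C) gives condensation on cubes that hold arbitrarily many atoms, but not across the whole system. Global condensation has been announced for the one-component hard-sphere gas [14], and we do not use that result. Finally, the Hamiltonian (1) omits the inelastic molecular collisions that limit the lifetime of a real sample [2].

In summary, the self-bound hybrid liquid is a property of the two-channel quantum Hamiltonian, for any repulsive background of the stated class and sufficiently weak conversion. Binding begins exactly at $\nu=0$, which in three dimensions is the zero of the atomic scattering length. The convex envelope of (7) is the asymptotically exact equation of state, and low-energy states take the densities (10) locally. In two dimensions the background scattering lengths drop out, leaving a single universal liquid.
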